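# Hexagons with cut-off corners: arbitrary boundary weights and a Jack deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler counted the lozenge tilings of a hexagon with two maximal staircases removed when the lozenges along the two zigzag cuts have weight 1 or 1/2. We give an explicit formula for every weight, and a closed form for the expected number of such lozenges. We also prove a one-parameter product formula, with Jack–Pieri weights, which has both of their formulas as special cases. A trigonometric version extends Yan's recent formula for three removed staircases.

## 1. Known results

Let $H_{\rm d}(a,b,c)$ be the hexagon with sides $a,b,c,a,b,c$, with maximal staircases removed from its northwestern and eastern corners [CK]. Throughout, $1\le b\le a\le c$. The $a+b$ lozenge positions in the indentations of the two cuts are called *marked*. Let $\ell(T)$ be the number of marked lozenges of a tiling $T$, and put
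$$F(w)=\sum_T w^{\ell(T)}.$$

The main theorem of Ciucu and Krattenthaler [CK, Theorem 1.1] states that $F(1)=\Lambda(c)$, where $\Lambda$ is the rational function
$$\Lambda(y)=\prod_{j=1}^b\frac{(j-1)!\;\Gamma(a-b+y+2j+1)\,(y-a+3b-3j+2)_j\,(a+2y+3j+2)_{b-j}}{(a-b+2j-1)!\;\Gamma(2b+y+2-j)}$$
and $(x)_j=x(x+1)\cdots(x+j-1)$. Their Theorem 1.2 is a product formula for $F(1/2)$.

The closest later results are these.

- Ciucu and Fischer [CF] proved and generalized the two conjectures of [CK] on adjacent corners. Lai and Rohatgi [LR] treated sixths of hexagons with holes. Both papers use only the boundary weights 1 and 1/2.
- Yan [Y] solved Problem 1.5 of [CK] by counting the unweighted tilings of $T_a$, the regular hexagon with three alternate staircases removed. Yan reports independent unpublished work of Elkies and Kuperberg.
- For paths interacting with *one* wall, an arbitrary contact weight was treated by Krattenthaler [K].

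To my knowledge, no evaluation of $F(w)$ for general $w$ was known, and the three theorems below are new.

## 2. New results

Put
$$\tau=a+b-1,\qquad S=b+c+1,\qquad K=S-\tau,\qquad N=2S+\tau .$$
Then $\tau\ge2b-1$, $S\ge 2b+1$, $K=c-a+2\ge2$ and $N=a+3b+2c+1$.

**Coordinates.** Label the unit triangles by integer triples $\lambda$ of sum $N-3$ (*lower* triangles) or $N-2$ (*upper* triangles). Lozenges are the pairs $(\lambda,\lambda+\varepsilon_i)$, where $\lambda$ is lower and $\varepsilon_i$ is a unit vector. The hexagon is
$$b+c\le\lambda_1\le a+b+2c-1,\qquad b\le\lambda_2\le 2b+c-1,\qquad 0\le\lambda_3\le\tau .$$
Removing the staircases imposes $\lambda_1\ge\lambda_2\ge\lambda_3$, and then the first two lower bounds are automatic. So $H_{\rm d}(a,b,c)$ consists of the partitions of $N-3$ and $N-2$ contained in $(a+b+2c-1,\,2b+c-1,\,\tau)$. A lozenge is marked if both its triangles lie on the wall $\lambda_2=\lambda_3$, or both lie on the wall $\lambda_1=\lambda_2$.

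### Every boundary weight

Let $0!!=(-1)!!=1$. For $0\le k\le n\le b$, $1\le i\le k$ and $0\le j\le\tau/2$, define
$$\gamma_{n,k}=(-1)^k\binom nk(N-4k)\frac{(N-2k-2n-2)!!\,(\tau-2k)!!\,(S+n-2k-1)!}{(N-2k)!!\,(S+\tau-n-2k)!\,(S-k-1)!},$$
$$\varphi_{k,i}=\varphi_{k,i}(N)=(-1)^{k-i}\frac{(N-3i)\,(2k-i-1)!\,(N-2k-i-1)!}{(k-i)!\,(i-1)!\,(N-2k-2i)!!\,(N-2i-1)!!},$$
$$W_{k,j}=\frac{(K+3j)\,(S+\tau-j-2k-1)!\,(S+j-k-1)!}{(S+j-2k)!\,(S+j-1)!\,(\tau-2j)!}\prod_{m=0}^{k-1}(\tau-2j-2m).$$
Set $\varphi_{0,0}=1$, and $\varphi_{k,i}=0$ in all remaining cases. For $n=b-1,b$ put
$$U_n(w)=\sum_{k=0}^n\sum_{i=0}^k\gamma_{n,k}\,\varphi_{k,i}\,(-w)^i(1-w)^{2b-2i},$$
$$V_n(w)=\sum_{k=0}^n\ \sum_{n\le j\le\tau/2}\gamma_{n,k}\,W_{k,j}\Big(\frac{1-w}{w^2}\Big)^{j-b+1}.$$

**Theorem 1.** We have $U_b(1)V_{b-1}(1)\ne0$, and, as an identity of Laurent polynomials in $w$,
$$F(w)=\Lambda(c)\,w^{a-b}\;\frac{U_b(w)V_{b-1}(w)-U_{b-1}(w)V_b(w)}{U_b(1)V_{b-1}(1)} .$$

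This gives the whole distribution of $\ell$, with a number of summations that does not depend on the size of the region. For example, $(a,b,c)=(3,2,3)$ gives
$$F(w)=5+10w+15w^2+15w^3+14w^4+11w^5.$$
The values $F(1)=70$ and $F(1/2)=539/32$ agree with [CK].

**Corollary.**

(i) If $a=b$, then
$$F(w)=\Lambda(c)\sum_{r=0}^b\frac{b+2c+3r+1}{b+2c+1}\cdot\frac{(b-r+1)_{2r}\,(b+2c+1)_r}{4^r\,r!\,(c+1)_r\,(b+c+\frac32)_r}\;w^{b-r}(1-w)^{2r}.$$

(ii) For all $b\le a\le c$, a uniformly random tiling satisfies
$$\mathbb E\,\ell=\frac{a+3b+c+2}{2}-\frac{(c-a+3b+2)(c+1)}{2(2b+c+1)}\prod_{m=0}^{b-1}\frac{(c-a+b+2m+2)(a+b+c+1-2m)}{(c-a+b+2m+1)(a+b+c-2m)}.$$

For $a=b=c$, part (i) refines the enumeration of cyclically symmetric transpose-complementary plane partitions.

### One product formula containing both theorems of [CK]

For $\theta>0$, give the lozenge $(\lambda,\lambda+\varepsilon_i)$ the weight
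$$\psi_i(\lambda)=\prod_{j<i}\chi\big(\lambda_j-\lambda_i+(i-j)\theta\big),\qquad \chi(d)=\frac{(d-\theta)(d+\theta-1)}{d(d-1)} .$$
These positive numbers are the Pieri coefficients of the Jack polynomials. Let $Z_\theta$ be the resulting weighted count of tilings of $H_{\rm d}(a,b,c)$.

**Theorem 2.** With $m_j=c-a+1+3j$ and $n_j=a-b+2c+1+j$,
$$Z_\theta=\Lambda(c+\theta-1)\prod_{j=0}^{b-1}\Bigg[\frac{(\theta)_{m_j}}{m_j!}\,\frac{n_j!}{(\theta)_{n_j}}\prod_{l=1}^{2b-1-2j}\frac{n_j+2l}{n_j+2l+2\theta-2}\Bigg].$$
Moreover $Z_1=F(1)$ and $\lim_{\theta\to0}Z_\theta=2^{a+b}F(1/2)$.

### Three staircases

The region $T_a$ consists of the triples of sum $6a-2$ or $6a-1$ with $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_1-3a$. Each of its three walls carries $a$ marked positions. For $\theta>0$ put
$$h=3a+3\theta,\qquad [x]=\sin(\pi x/h),\qquad \mathbf e(x)=\exp(2\pi\sqrt{-1}\,x/h).$$
Give the lozenge $(\lambda,\lambda+\varepsilon_i)$ the weight
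$$\omega_i(\lambda)=\prod_{j\ne i}\kappa\big(\lambda_i-\lambda_j+(j-i)\theta\big)^{1/2},\qquad \kappa(d)=\frac{[d+\theta]\,[d+1-\theta]}{[d]\,[d+1]} .$$

**Theorem 3.** The weighted count of tilings of $T_a$ is
$$\prod_{\substack{i,j\ge0,\ i+j\le3a\\ (i,j)\ne(a,a)}}\big|1+\mathbf e(i+\theta)+\mathbf e(-j-\theta)\big|^{1/3}.$$
At $\theta=0$ this product equals $2^{3a}\sum_T2^{-\ell(T)}$.

At $\theta=1$ all weights are 1, and this is Yan's formula. The case $\theta=0$ solves the weight-1/2 version of Problem 1.5 of [CK]. Theorem 3 is a short deduction from a spectral theorem of van Diejen and Vinet [DV].

We do not treat the other orderings of $a,b,c$, or independent weights on the two cuts.

## 3. Lattice paths

We use the path encoding of [CK], written in our coordinates. Give a triangle the label $(s,r)=(\lambda_2,\lambda_3)$. Each label occurring in $H_{\rm d}(a,b,c)$ belongs to one lower and one upper triangle, with two families of exceptions:

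- the labels $(2b-1-i,\,i)$, $0\le i<b$, belong only to a lower triangle;
- the labels $E_j=(b+c+j,\ \tau-2j)$, $0\le j<b$, belong only to an upper triangle.

The points $E_j$ lie on the line $2s+r=N-2$ and have height $s-r=m_j\ge1$.

Read a lozenge $(\lambda,\lambda+\varepsilon_2)$ as a unit step increasing $s$, and $(\lambda,\lambda+\varepsilon_3)$ as a unit step increasing $r$. Tilings become families of disjoint paths in $s\ge r$ from the first family of points to the second.

Extend the $i$-th path backwards by $s$-steps to $A_i=(i,i)$. Any disjoint family starting at the $A_i$ occupies all $b$ available points of the line $s+r=2b-1$. Since $r$ never decreases, the added steps are forced.

Disjoint paths keep their order on successive lines $s+r=\text{const}$. When one path ends, the unfinished ones have $2s+r<N-2$, and hence larger $r$. So $A_i$ is always joined to $E_{b-1-i}$. By the Lindström–Gessel–Viennot lemma, for any step weights the total weight of the disjoint families is
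$$\det{}'\big(\text{weight of all paths }A_i\to E_j\big)_{0\le i,j<b},\qquad \det{}':=(-1)^{\binom b2}\det. \tag{1}$$

Let $C=1+xC^2$ be the Catalan series, and let $B(y,d)$ be the coefficient of $x^d$ in $C^y$. It is a polynomial in $y$ and vanishes for $d<0$. For integers $y\ge1$ and $d\ge0$,
$$B(y,d)=\frac{y\,(y+2d-1)!}{d!\,(y+d)!}.$$
The number of paths $A_i\to E_j$ is the ballot number
$$M_{i,j}=B(K+3j,\ \tau-i-2j).$$
We use this formula to define $M_{i,j}$ for all $i,j\ge0$.

By (1) and [CK, Theorem 1.1],
$$\det{}'\big(B(y-a+2+3j,\ \tau-i-2j)\big)_{0\le i,j<b}=\Lambda(y) \tag{2}$$
for all integers $y\ge a$. Both sides are rational in $y$, so (2) holds identically.

## 4. An explicit triangularization of $M$

Write $x^{\underline k}=x(x-1)\cdots(x-k+1)$, and put
$$\rho_i(X,Y)=\frac{X^{\underline i}\,Y^{\underline i}}{(X+Y-1)^{\underline{2i}}},\qquad \sigma_k(X,Y)=\frac{X^{\underline{2k}}\prod_{m=0}^{k-1}(Y-2m)}{(X-1)^{\underline k}\,(X+Y-1)^{\underline{2k}}}.$$
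The next identity is a quadratic summation of the type studied by Gessel and Stanton [GS]. We prove it directly.

**Lemma 4.** Let $k,X,Y$ be nonnegative integers with $X\ge2k$ and $X+Y>2k$. Then
$$\sigma_k(X,Y)=\sum_{i=0}^k\varphi_{k,i}(2X+Y)\,\rho_i(X,Y).$$

*Proof.* In this proof $N$ denotes $2X+Y$. The cases $k=0,1$ are immediate. Assume that $k\ge1$, that the hypotheses hold for $k+1$, and that the identity holds for $k$.

The cubic $f(\xi)=(X-\xi)(X-1-\xi)(Y-\xi)$ has root sum $N-1$. For $0\le i\le k$,
$$f(N-2i-2)=-2(X-i-1)(X+Y-2i-1)(X+Y-2i-2)\ne0 .$$
Therefore
$$f(N-2i-2)\,\rho_{i+1}=-2f(i)\,\rho_i,\qquad f(N-2k-2)\,\sigma_{k+1}=-2f(2k)\,\sigma_k. \tag{3}$$

Put $\delta_1=\delta_{k+2}=0$, and for $2\le i\le k+1$ put
$$\delta_i=(-1)^{k+1-i}\frac{(N-4k-2)\,(2k-i)!\,(N-2k-i-2)!}{(k+1-i)!\,(i-2)!\,(N-2k-2i)!!\,(N-2i-1)!!}.$$
We claim that, for $1\le i\le k+1$,
$$f(N-2k-2)\,\varphi_{k+1,i}+2f(2k)\,\varphi_{k,i}=\delta_i\,f(N-2i)+2\delta_{i+1}\,f(i). \tag{4}$$
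For $i=k+1$ this says $\varphi_{k+1,k+1}=\delta_{k+1}$, which is clear from the definitions. For $i\le k$, divide (4) by
$$\frac{(-1)^{k-i}(2k-i-1)!\,(N-2k-i-3)!}{(k+1-i)!\,(i-1)!\,(N-2k-2i)!!\,(N-2i-1)!!}.$$
It becomes
$$\begin{aligned}&(N-3i)\big[2(k+1-i)(N-2k-i-1)(N-2k-i-2)f(2k)\\&\hspace{5em}-(2k-i)(2k-i+1)(N-2k-2i)f(N-2k-2)\big]\\ ={}&(N-4k-2)\big[2(k+1-i)(N-2k-2i)(N-2i-1)f(i)\\&\hspace{5em}-(i-1)(2k-i)(N-2k-i-2)f(N-2i)\big].\end{aligned}$$
With denominators cleared, this is the statement that the third divided difference of the quartic $(N-1-i-\xi)f(\xi)$ vanishes at the four distinct nodes
$$i,\qquad 2k,\qquad N-2k-2,\qquad N-2i.$$
The third divided difference of a monic quartic is the sum of the nodes minus the sum of the roots. Here both sums equal $2N-2-i$. This proves (4).

Multiply (4) by $\rho_i$ and sum over $i$. By (3) the right side telescopes to 0. Hence
$$f(N-2k-2)\sum_i\varphi_{k+1,i}\,\rho_i=-2f(2k)\,\sigma_k,$$
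and (3) completes the induction. ∎

For $0\le n\le b$ define
$$p_{n,i}=\sum_{k=0}^n\gamma_{n,k}\,\varphi_{k,i},\qquad q_{n,j}=\sum_{k=0}^n\gamma_{n,k}\,W_{k,j}.$$
Then $p_{n,i}=0$ for $i>n$, and $p_{n,n}=\gamma_{n,n}\varphi_{n,n}\ne0$.

**Lemma 5.** For $0\le j\le\tau/2$ we have $\sum_ip_{n,i}M_{i,j}=q_{n,j}$. Moreover $q_{n,j}=0$ if $j<n$.

*Proof.* Take $(X,Y)=(S+j,\ \tau-2j)$. Then $2X+Y=N$ does not depend on $j$. The definitions give $M_{i,j}=M_{0,j}\,\rho_i(X,Y)$ and $W_{k,j}=M_{0,j}\,\sigma_k(X,Y)$ for $i,k\le b$. The first assertion follows from Lemma 4.

Let $\zeta_k$, $\alpha_m$ and $\beta_m$ be the values of $\xi(N-\xi)$ at $\xi=2k$, $\xi=\tau-2m$ and $\xi=S+m+1$ respectively. Then
$$\begin{aligned}\zeta_k-\zeta_l&=2(k-l)(N-2k-2l),\\ \alpha_m-\zeta_k&=2(\tau-2m-2k)(S+m-k),\\ \beta_m-\zeta_k&=(S+m+1-2k)(S+\tau-m-1-2k).\end{aligned}$$
Comparing $W_{k,j+1}$ with $W_{k,j}$ gives
$$W_{k,j}=W_{k,0}\;\eta_j\prod_{m=0}^{j-1}\frac{\alpha_m-\zeta_k}{\beta_m-\zeta_k},\qquad \eta_j=\frac{K+3j}{K}\prod_{m=0}^{j-1}\frac{\tau-2m-1}{2(S+m)}.$$
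Up to a nonzero factor independent of $k$, the product $\gamma_{n,k}W_{k,0}$ equals
$$\Big[(-1)^k\binom nk\frac{(N-4k)(N-2k-2n-2)!!}{(N-2k)!!}\Big]\cdot\Big[\frac{(S+n-2k-1)!\,(S+\tau-2k-1)!}{(S-2k)!\,(S+\tau-n-2k)!}\Big].$$
The first bracket is proportional to $1/\prod_{l\le n,\,l\ne k}(\zeta_k-\zeta_l)$. The second equals $\prod_{m=0}^{n-2}(\beta_m-\zeta_k)$; for $n=0$ this product is to be read as $1/(\beta_{-1}-\zeta_k)$. So there is a constant $D_n\neq0$ such that
$$q_{n,j}=D_n\,\eta_j\sum_{k=0}^n\frac{\Phi_{n,j}(\zeta_k)}{\prod_{l\le n,\,l\ne k}(\zeta_k-\zeta_l)},\qquad \Phi_{n,j}(\zeta)=\prod_{m=0}^{n-2}(\beta_m-\zeta)\prod_{m=0}^{j-1}\frac{\alpha_m-\zeta}{\beta_m-\zeta}. \tag{5}$$
If $j<n$, then $\Phi_{n,j}$ is a polynomial of degree $n-1$. The sum in (5) is its $n$-th divided difference, so it vanishes. ∎

## 5. Proof of Theorem 1

Put $u=1/w$, $t=u-1$ and
$$Z(u)=\sum_Tu^{a+b-\ell(T)}=w^{-a-b}F(w).$$
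The marked lozenge with $\lambda_2=\lambda_3=m$, where $b\le m\le\tau$, is absent exactly when some path visits $(m,m)$. The marked lozenge at $E_j$ is absent exactly when the last step into $E_j$ is an $s$-step. So $Z(u)$ is given by (1), with weight $u$ for each return to the diagonal and for each final $s$-step.

**Step 1: one path.** Let $x$ count $r$-steps and put $z=xC$. Then $x=z(1-z)$ and $C=1/(1-z)$.

Decompose a path at its last visit to the diagonal. This shows that paths from height 0 to height $m$, with weight $u$ per return, have generating function $C^m/(1-uz)$. If the last step is also weighted, then for $m\ge1$ the generating function is
$$\frac{uC^{m-1}+xC^{m+1}}{1-uz}=C^{m+1}R,\qquad R=\frac{(1-z)(u-tz)}{1-uz}.$$

Multiply the numerator and denominator of $R$ by $1+tz$. Since
$$(u-tz)(1+tz)=u+t^2x,\qquad (1-uz)(1+tz)=(1-z)(1-ut\,x^2C^3),$$
we obtain
$$R=\frac{u+t^2x}{1-ut\,x^2C^3}. \tag{6}$$
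This is where the equality of the two wall weights is used. Multiplication by $x$ shifts the row index of $M$, and multiplication by $x^2C^3$ shifts the column index. Hence the paths $A_i\to E_j$ have total weight
$$\sum_{d\ge0}(ut)^d\big(uM_{i,j+d}+t^2M_{i+1,j+d}\big).$$
The sum is finite because $M_{i,j}=0$ for $j>\tau/2$.

**Step 2: reduction to two columns.** Let $\mathbf m_j=(M_{0,j},\dots,M_{b,j})^{\mathsf T}$, and put
$$\mathbf y=\sum_{j\ge b-1}(ut)^{j-b+1}\mathbf m_j,\qquad \mathbf v=\big((-u)^i\,t^{2b-2i}\big)_{0\le i\le b}.$$
Let $L$ be the $b\times(b+1)$ matrix with $L_{i,i}=u$, $L_{i,i+1}=t^2$ and zeros elsewhere. In the path matrix, subtract $ut$ times column $j+1$ from column $j$, for $j=0,\dots,b-2$ in turn. This gives
$$Z(u)=\det{}'\big(L\cdot(\mathbf m_0,\dots,\mathbf m_{b-2},\mathbf y)\big).$$

We have $L\mathbf v=0$. Appending the row $(0,\dots,0,1)$ to $L$ gives a matrix of determinant $u^b$ that sends $\mathbf v$ to $(0,\dots,0,(-u)^b)^{\mathsf T}$. Therefore
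$$Z(u)=\pm\det(\mathbf m_0,\dots,\mathbf m_{b-2},\mathbf y,\mathbf v), \tag{7}$$
with a sign depending only on $b$.

**Step 3: evaluation.** The vectors $\mathbf m_0,\dots,\mathbf m_{b-1}$ are independent, since $\Lambda(c)\ne0$. As a function of its last two columns, the determinant (7) is an alternating form on the two-dimensional space $\mathbb C^{b+1}/\langle\mathbf m_0,\dots,\mathbf m_{b-2}\rangle$.

By Lemma 5, the covectors $p_n=(p_{n,i})_i$, for $n=b-1,b$, are defined on this space. They are independent, so they form a basis of its dual. Thus, for a constant $D$ independent of $u$,
$$Z(u)=D\,\big(p_b(\mathbf v)\,p_{b-1}(\mathbf y)-p_{b-1}(\mathbf v)\,p_b(\mathbf y)\big). \tag{8}$$

By definition $p_n(\mathbf v)=w^{-2b}U_n(w)$. By Lemma 5, $p_n(\mathbf y)=V_n(w)$. At $u=1$ we have $U_{b-1}(1)=0$, so $\Lambda(c)=D\,U_b(1)V_{b-1}(1)$. This proves Theorem 1. ∎

### Proof of the Corollary

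(i) If $a=b$, then $\tau=2b-1$. So $V_b=0$, $V_{b-1}$ is constant, and $F(w)=\Lambda(c)\,U_b(w)/U_b(1)$. Up to a scalar, $p_b$ is the only covector annihilating $\mathbf m_0,\dots,\mathbf m_{b-1}$.

For $j<b$ take $(X,Y)=(S+j,\tau-2j)$. Then $Y+1\in\{2,4,\dots,2b\}$, so $\sigma_{b+1}(X+1,Y+1)=0$. Also
$$\rho_{i+1}(X+1,Y+1)=\rho_1(X+1,Y+1)\,\rho_i(X,Y),$$
and the first factor on the right is nonzero. Lemma 4 now gives $\sum_i\varphi_{b+1,i+1}(N+3)\,M_{i,j}=0$. Since $N=4b+2c+1$, it follows that $p_{b,b-r}$ is proportional to
$$(-1)^r\frac{(b+2c+3r+1)\,(b+r)!\,(b+2c+r)!}{r!\,(b-r)!\,(2c+2r)!!\,(2b+2c+2r+1)!!}.$$
Dividing by the value at $r=0$ gives (i).

(ii) If $a=b$, then $F$ is palindromic by (i), so the mean is $b$. The product in (ii) telescopes to $(2b+c+1)/(c+1)$, which gives the same value.

Let $a>b$ and $n=b-1$. By (8),
$$Z(u)=\Lambda(c)\,u^b\,(1+tH)+O(t^2),\qquad H=q_{n,n+1}/q_{n,n}.$$
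Hence $\mathbb E\,\ell=a-H$. Put
$$\Psi(\zeta)=\prod_{m=0}^{n-1}(\alpha_m-\zeta)\Big/\prod_{k=0}^n(\zeta-\zeta_k).$$
By the residue theorem, the sums in (5) for $j=n$ and $j=n+1$ equal, respectively,
$$\Psi(\beta_{n-1})\qquad\text{and}\qquad\frac{(\beta_n-\alpha_n)\Psi(\beta_n)-(\beta_{n-1}-\alpha_n)\Psi(\beta_{n-1})}{\beta_n-\beta_{n-1}}.$$
Now substitute
$$\beta_n-\beta_{n-1}=\tau-2n-1,\qquad \beta_l-\alpha_m=(K+l+2m+1)(S-l+2m-1),$$
together with the formulas for $\beta_l-\zeta_k$ and $\eta_j$. The result is
$$H=\frac{K+3b}{2}\Bigg[\frac{S-b}{S+b}\prod_{m=0}^{n}\frac{(K+n+2m+1)(S+\tau-n-2m)}{(K+n+2m)(S+\tau-n-2m-1)}-1\Bigg],$$
which is (ii). ∎

## 6. Proof of Theorem 2

Let $P_\lambda$ be the monic Jack polynomials in $z_1,z_2,z_3$ with parameter $\alpha=1/\theta$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials. We use the following standard facts (see [M, Ch. VI, §§4, 6, 10]):

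- $e_1P_\lambda=\sum_i\psi_i(\lambda)P_{\lambda+\varepsilon_i}$, summed over those $i$ for which $\lambda+\varepsilon_i$ is a partition.
- $P_{\lambda+(1,1,1)}=e_3P_\lambda$ and $P_{(m,m,0)}(z)=e_3^m\,P_{(m,0,0)}(z^{-1})$.
- The polynomials $g_m=\frac{(\theta)_m}{m!}P_{(m,0,0)}$ have generating function $\sum_m g_m\xi^m=\prod_i(1-z_i\xi)^{-\theta}$.

We work modulo $e_1$. Viewing a lozenge adjacency matrix as multiplication by a linear form is familiar from work on the weak Lefschetz property, for example [CN].

**Step 1: a connection formula.** Put $\bar g_m=\frac{(\theta)_m}{m!}P_{(m,m,0)}$. Modulo $e_1$,
$$\sum_mg_m\xi^m\equiv(1+e_2\xi^2-e_3\xi^3)^{-\theta},\qquad \sum_m\bar g_m\xi^m\equiv(1-e_2\xi-e_3^2\xi^3)^{-\theta}.$$
In particular, $\bar g_m$ has degree exactly $m$ in $e_2$. So the polynomials $P_{(s,s,r)}$ of a given degree are linearly independent modulo $e_1$.

Take $x=e_3\xi^3$ and $C=C(x)$. Since $1/C+x^2C^2=1-x$,
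$$\sum_m\bar g_m\,(-\xi^2)^m\,C^{m+\theta}\equiv\big(1/C+e_2\xi^2+x^2C^2\big)^{-\theta}=(1+e_2\xi^2-e_3\xi^3)^{-\theta}.$$
Comparing coefficients gives
$$g_k\equiv\sum_{2m+3d=k}(-1)^m\,B(m+\theta,d)\,e_3^d\,\bar g_m. \tag{9}$$

**Step 2: the path weights.** Let $\mu$ be a partition of $N-2$ with $\mu_1>\mu_2$, and put $\lambda=\mu-\varepsilon_1$. Since $\psi_1=1$, the Pieri rule gives
$$P_\mu\equiv-\psi_2(\lambda)P_{\lambda+\varepsilon_2}-\psi_3(\lambda)P_{\lambda+\varepsilon_3},$$
where terms that are not partitions are omitted. These terms correspond to the possible steps of a path, with their weights.

Start from $\mu=(N-2-2i,\,i,\,i)$ and iterate until the first two parts are equal. The coefficient of the polynomial labelled $E_j$ is then $(-1)^{m_j}$ times the weight of the paths $A_i\to E_j$, because the number of steps has the parity of $m_j$.

Compare this with $e_3^i$ times (9) for $k=k_i:=N-2-3i$. By linear independence, the paths $A_i\to E_j$ have total weight
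$$\frac{k_i!}{(\theta)_{k_i}}\cdot\frac{(\theta)_{m_j}}{m_j!}\cdot B(m_j+\theta,\ \tau-i-2j).$$
By (1) and (2), the disjoint families have total weight
$$\Lambda(c+\theta-1)\prod_{j=0}^{b-1}\frac{k_j!}{(\theta)_{k_j}}\,\frac{(\theta)_{m_j}}{m_j!}. \tag{10}$$

**Step 3: removing the forced steps.** The path from $A_j$ begins with $f_j=2b-1-2j$ forced $s$-steps, and $k_j=n_j+2f_j$. Their lower triangles have $\lambda_1-\lambda_2=n_j+2l-1$ for $1\le l\le f_j$. Their total weight is therefore
$$\frac1{(\theta+n_j)_{2f_j}}\prod_{l=1}^{f_j}(n_j+2l-1)(n_j+2l+2\theta-2).$$
Dividing (10) by these weights gives the stated product.

**Step 4: special values.** At $\theta=1$ we have $\chi=1$, so $Z_1=F(1)$.

As $\theta\to0$, a factor of $\psi_i(\lambda)$ tends to 1 unless $\lambda_j-\lambda_i=1$. In that case $j=i-1$, because $N-2>3\tau$ and so no upper triangle has three equal parts. The factor is then $\chi(1+\theta)=2/(1+\theta)$, which tends to 2. Thus each upper triangle on a wall contributes 2 exactly when it is not covered by its marked lozenge. The weight of $T$ tends to $2^{a+b-\ell(T)}$. ∎

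## 7. Proof of Theorem 3

Let $\mathcal A$ be the set of integer triples with $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_1-3a$, taken modulo $(1,1,1)$. It is parametrized by $(i,j)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$. On $\mathbb C^{\mathcal A}$, with its standard inner product, define
$$(\mathcal Hf)(\lambda)=\sum_{k:\ \lambda+\varepsilon_k\in\mathcal A}\omega_k(\lambda)\,f(\lambda+\varepsilon_k).$$
This is the operator $\hat{\mathcal H}_1^+$ of van Diejen and Vinet [DV, (3.9)] for three particles, with their parameters $g=\theta$, $M=3a$ and $\alpha=2\pi/h$.

We use their result [DV, §§3–4]: the coefficients $\omega_k(\lambda)$ are positive, and $\mathcal H$ has an orthonormal eigenbasis indexed by $\lambda\in\mathcal A$, with eigenvalues
$$\mathcal E_\lambda=\sum_{k=1}^3\mathbf e\big(\lambda_k-|\lambda|/3+(2-k)\theta\big).$$
Thus $|\mathcal E_\lambda|=|1+\mathbf e(i+\theta)+\mathbf e(-j-\theta)|$. Three unit complex numbers sum to zero only if they are equally spaced. So $\mathcal E_\lambda=0$ exactly when $(i,j)=(a,a)$.

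Decompose $\mathbb C^{\mathcal A}=\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2$ according to $|\lambda|$ modulo 3. The operator $\mathcal H$ maps $\mathcal V_r$ to $\mathcal V_{r-1}$ and commutes with $\mathcal H^*\mathcal H$. Hence $\mathcal H^*\mathcal H$ has the same nonzero eigenvalues, with multiplicity, on all three summands. Its one-dimensional kernel lies in one summand, which therefore has larger dimension than the other two. The symmetry $(i,j)\leftrightarrow(j,i)$ gives $\dim\mathcal V_1=\dim\mathcal V_2$, so the kernel lies in $\mathcal V_0$. Consequently
$$\big|\det(\mathcal H:\mathcal V_2\to\mathcal V_1)\big|^2=\prod_{\mathcal E_\lambda\ne0}|\mathcal E_\lambda|^{2/3}.$$

This block of $\mathcal H$ is the weighted bipartite adjacency matrix of the dual graph of $T_a$. All bounded faces of that graph are hexagons. By Kasteleyn's theorem, used as in [Y], the absolute value of the determinant is the weighted number of tilings. This proves the product formula.

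Now let $\theta\to0$. A factor $\kappa(d)$ tends to 1 unless the lozenge joins a triangle on a wall to a triangle off that wall, and $d$ is the difference belonging to that wall. In that case $d\equiv\theta$ or $d\equiv-1-\theta$ modulo $h$, and
$$\kappa(d)=\frac{[2\theta]\,[1]}{[\theta]\,[1+\theta]}\longrightarrow2 .$$
No triangle lies on two walls, since its coordinate sum is not divisible by 3. The wall triangles pair up into the $3a$ marked positions. Each unoccupied position contributes $\sqrt2\cdot\sqrt2$, so the weight of $T$ tends to $2^{3a-\ell(T)}$. ∎
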